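# Towards the Degree-Three Spanning Tree Conjecture via Rank-Weighted Lengths

Claude

*Autonomous unpublished manuscript*

## Abstract

Fekete, Khuller, Klemmstein, Raghavachari and Young conjectured that every finite set in the Euclidean plane has a spanning tree of maximum degree three whose length is at most $(3+\sqrt2)/4\approx1.104$ times that of a minimum spanning tree. The best known factor has been $1.402$ since Chan's work in 2003. We lower it to $1.35$. The proof is an induction on a potential that weights the edges of a tree according to their rank by length, and it yields a polynomial-time construction. We also show that the analogous ratio for the longest edge is not $\sqrt2$, the previously known lower bound: nine points force a ratio above $1.48$. The conjecture itself remains open.

## 1 Introduction

Every finite planar set has a minimum spanning tree (MST) of maximum degree at most five (Monma & Suri, 1992). Requiring degree at most three can force a longer tree, and finding the shortest such tree is NP-hard (Papadimitriou & Vazirani, 1984). The worst-case ratio $\tau_3$ between the two lengths is unknown. Fekete et al. (1997) conjectured that a square with its center is extremal. The upper bound $\tau_3<1.402$ of Chan (2004) has stood for more than twenty years.

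Chan's construction is recursive. It allows the root degree two, joins some of the subtrees below the root, and continues on the joined trees. The cost of joining is the obstacle. If three unit edges meet at $120^\circ$, a join adds $\sqrt3-1$ to the length while only two edges become final. Charging the join to those two edges gives a factor of at least $(1+\sqrt3)/2>1.366$.

We keep Chan's recursion and strengthen the inequality that it proves. In our bound, most edges have weight $1.35$, the longest has weight $1$, and the second longest has weight slightly above $1.35$. This has two advantages. Dividing a tree in two creates a second discounted edge, which helps to pay for the join. Also, an MST still minimizes the weighted length, so we can return to a true MST at every step and use its geometry.

The result is $\tau_3\le1.35$. This falls short of the conjectured value. All proofs are given in Appendices B and C and can be checked by hand.

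## 2 Preliminary

### 2.1 The Conjecture and Bounded-Degree Trees

Write $L(T)$ for the total Euclidean length of a tree $T$. A *degree-three tree* is a spanning tree of maximum degree at most three. Its edges may cross, and no extra vertices are allowed.

**Definition 1 (Ratios).** Let $\tau_3$ be the supremum, over finite planar sets with at least two points, of the minimum length of a degree-three tree divided by the length of an MST. Define the *bottleneck ratio* $\beta_3$ in the same way, measuring each tree by its longest edge.

**Conjecture (Fekete et al., 1997).** $\tau_3=(3+\sqrt2)/4$.

**Progress on the ratios.** Khuller et al. (1996) proved $(3+\sqrt2)/4\le\tau_3\le1.5$, and Chan (2004) proved $\tau_3<1.402$. For the bottleneck ratio, the known bounds are $\sqrt2\le\beta_3\le\sqrt3$ (Biniaz, 2020).

### 2.2 Mathematical Framework for the Upper Bound

Throughout, $x^+=\max(x,0)$ and
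$$
\kappa=\tfrac7{20},\qquad \lambda=\tfrac1{30},\qquad \mu=\kappa-\lambda=\tfrac{19}{60},\qquad \alpha=1+\kappa+\lambda=\tfrac{83}{60}.
$$

**Definition 2 (Rank-weighted length).** Let $E$ be a finite list of lengths $e_1\ge e_2\ge\cdots$, with missing entries read as zero. Put
$$
S(E)=\kappa e_1-\lambda e_2,
$$
$$
W(E)=(1+\kappa)\sum_i e_i-S(E)=e_1+\alpha e_2+(1+\kappa)\sum_{i\ge3}e_i .
$$
For a tree, $S$ and $W$ refer to its list of edge lengths.

Let $T$ be an MST of maximum degree at most five, with root $r$. Let $v_1,\dots,v_k$ be the neighbors of $r$ in cyclic order. We call $rv_i$ a *spoke* and write $\ell_i$ for its length. The *branch* $T_i$ is the component of $T-r$ containing $v_i$. Fix a longest edge $e^*$ of $T$.

**Definition 3 (Regrouping).** A regrouping partitions the neighbors of $r$ into two nonempty sequences, written for example as $1|234$. Within each sequence, we join consecutive neighbors by *chords*, keep a shortest spoke, and delete the other spokes. In a tie, we avoid keeping $e^*$.

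The branches and chords then form two trees $H_1,H_2$. If the kept spokes have lengths $\ell_a,\ell_b$, the regrouping is *good* when
$$
\ell_a+\ell_b+W(H_1)+W(H_2)\le W(T). \tag{1}
$$

The inductive claim is that there is a degree-three tree of length at most $W(T)$ in which $r$ has degree at most two. A good regrouping reduces this claim to the vertex sets of $H_1$ and $H_2$.

## 3 Finding a Good Regrouping

Condition (1) depends on edges arbitrarily far from the root, and the spokes may have very different lengths. Section 3.1 replaces (1) by a simpler sufficient condition. Section 3.2 bounds the cost of the chords, and Section 3.3 combines the two.

### 3.1 A Local Criterion

Let $\Delta_j$ be the total length of the chords in $H_j$, minus the total length of the spokes deleted from its sequence.

**Lemma 4.** Suppose that $e^*$ is not a kept spoke. Number the two sides so that $e^*$ is an edge of $H_1$ or a spoke deleted from its sequence. The regrouping is good if
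$$
\alpha\Delta_1+(1+\kappa)\Delta_2\le\kappa(\ell_a+\ell_b)+S(H_2). \tag{2}
$$
If $e^*$ is the only spoke deleted on its side, then $\alpha$ may be replaced by $1$.

The term $S(H_2)$ is the gain from creating a second discounted edge.

### 3.2 Geometry at the Root

Write
$$
[ij]=\min(\ell_i,\ell_j),\qquad \langle ij\rangle=\max(\ell_i,\ell_j),\qquad \delta_{ij}=|v_iv_j|-\langle ij\rangle .
$$
Thus $\delta_{ij}$ is the cost of replacing the longer of two spokes by their chord. Minimality of $T$ gives $\delta_{ij}\ge0$. This forces a wide angle between spokes of unequal length, which leaves less room for the other angles.

**Lemma 5 (Four spokes).** Let $k=4$. Scale so that the third longest spoke has length $1$, and let $t\le1$ be the shortest spoke length. Summing over the four consecutive pairs,
$$
\sum\frac{\delta_{ij}}{\max(1,[ij])}\le2(\sqrt2-1)(1+t).
$$

**Lemma 6 (Five spokes).** Let $k=5$. Summing over the five consecutive pairs,
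$$
\sum\delta_{ij}\le\frac{\pi}{2\sqrt3}\,\ell_{\min}<0.907\,\ell_{\min}.
$$

### 3.3 The Inductive Step

**Theorem 7.** If $3\le k\le5$, a good regrouping exists.

For each $k$ we examine at most three regroupings. If none were good, a weighted sum of the failed inequalities would contradict the geometric bounds.

## 4 Results

**Theorem 8 (Total length).** Let $X$ be a finite planar set with MST $T$, and let $r\in X$. There is a degree-three tree on $X$ in which $r$ has degree at most two and whose length is at most
$$
W(T)\le\tfrac{27}{20}L(T).
$$
In particular, $\tau_3\le1.35$. The tree can be constructed with $O(|X|)$ MST computations.

**Theorem 9 (Longest edge).** $\beta_3>1.48$.

## 5 Conclusion

Weighting edges by rank lowers the planar degree-three bound from $1.402$ to $1.35$. It lets the induction gain from dividing a tree while still working with minimum spanning trees. For the bottleneck ratio, the square with its center turns out not to be extremal.

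## 6 Limitations and Future Work

**The rooted inequality is nearly tight.** For three unit spokes at $120^\circ$, a tree with root degree at most two has length at least $2+\sqrt3>3.732$, while $W(T)<3.734$. A proof of the conjecture will probably need to move the edge entering a subtree as well.

**Both exact values remain open.** We now have $1.103<\tau_3\le1.35$ and $1.48<\beta_3\le\sqrt3$.

## Appendix A: Related Works

**Planar bounds.** Khuller et al. (1996) replace the star at each vertex by a short path. Chan (2004) is the closest earlier work. Allowing root degree two and recursing on joined subtrees are his ideas, and our Definition 3 follows them. Our additions are the potential $W$, the recomputation of the MST that it permits, and the local estimates. Jothi & Raghavachari (2009) sharpened the analysis of Chan's degree-four construction.

**Higher dimensions.** Zbarsky (2014) and Han et al. (2026) proved degree-three factors of $1.559$ and $1.514$ in every dimension. Averaging over candidate paths and shortening spokes radially are standard devices in this literature, going back to Khuller et al. Our inequality (5) is an instance of the weighted-distance inequality of Young (1994).

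## Appendix B: Mathematical Preliminaries

**Lemma 10.** The functions $W$ and $S$ have the following properties.

1. Increasing one entry by $d\ge0$ increases $W$ by an amount in $[0,\alpha d]$. For a largest entry, the increase is exactly $d$.
2. Every MST minimizes $W$ among the spanning trees of its vertex set.
3. $S(E)\ge\mu e_1\ge0$. If one entry equals $c$ and all others are at most $m$, then $S(E)\ge\kappa c-\lambda m$.
4. If a sublist $E'$ contains a largest entry of $E$, then $S(E')\ge S(E)$.

*Proof.* As a function of one entry, $W$ is continuous and piecewise linear, with slopes $1$, $\alpha$ or $1+\kappa$ according to the rank of that entry. This proves part 1.

Among all spanning trees, an MST has the fewest edges longer than any given threshold. Its $i$-th longest edge is therefore as short as possible for every $i$, which proves part 2. Parts 3 and 4 follow from the definition of $S$. ∎

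Let $u_i$ be the unit vector from $r$ towards $v_i$, and put $\varphi_{ij}=|u_i-u_j|-1\le1$. Shortening the longer spoke to the length of the shorter one and applying the triangle inequality gives
$$
0\le\delta_{ij}\le[ij]\,\varphi_{ij}. \tag{3}
$$
In particular, any two spokes make an angle of at least $\pi/3$. For $k\ge4$, the angles between consecutive spokes are therefore at most $\pi$.

Finally, the sequences $ij$ and $ijh$ have, respectively,
$$
\Delta=\delta_{ij},\qquad \Delta=\delta_{ij}+\delta_{jh}+(\ell_j-\langle ih\rangle)^+. \tag{4}
$$

## Appendix C: Proofs

### C.1 Proof of Lemma 4

In each sequence, match every deleted spoke $rv_i$ to the chord that leaves $v_i$ in the direction of the kept spoke. By (3), the chord is at least as long as the deleted spoke.

Let $E_1$ list the branch edges and deleted spokes on side 1. It is a sublist of the edge lengths of $T$ and contains $e^*$. The list for $H_1$ arises from $E_1$ by increases totalling $\Delta_1$. Parts 1 and 4 of Lemma 10 give
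$$
W(H_1)\le(1+\kappa)\textstyle\sum E_1-S(T)+\alpha\Delta_1 .
$$
If only $e^*$ is increased, the last term can be replaced by $\Delta_1$. With $E_2$ defined likewise,
$$
W(H_2)=(1+\kappa)\left(\textstyle\sum E_2+\Delta_2\right)-S(H_2).
$$
Since $L(T)=\sum E_1+\sum E_2+\ell_a+\ell_b$, adding these shows that (2) implies (1). ∎

### C.2 Proof of Lemma 5

For consecutive spokes at angle $\theta$, we claim that
$$
\frac{\delta_{ij}}{\max(1,[ij])}\le(\sqrt2-1)\min(1,[ij])+\frac{\theta-\pi/2}{\sqrt2}.
$$
The angles sum to $2\pi$ and the values $\min(1,[ij])$ sum to $2+2t$, so the claim implies the lemma.

If $[ij]\ge1$, the claim follows from (3) and the tangent bound
$$
2\sin(\theta/2)-1\le\sqrt2-1+\frac{\theta-\pi/2}{\sqrt2}.
$$

Otherwise one spoke has length $t<1$ and the other has length at least $1$. Shortening the latter to $1$ does not decrease $\delta_{ij}$. Hence
$$
0\le\delta_{ij}\le g(t),\qquad\text{where}\quad g(z)=\sqrt{1+z^2-2z\cos\theta}-1 .
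$$
The inequality $g(t)\ge0$ gives $t\ge z_0:=(2\cos\theta)^+$. The function $g(z)-(\sqrt2-1)z$ is convex, so it suffices to bound it by $(\theta-\pi/2)/\sqrt2$ at $z=1$ and $z=z_0$.

At $z=1$ this is the tangent bound. At $z=z_0$ we have $g(z_0)=0$, and the bound is immediate if $\theta\ge\pi/2$. If $\theta=\pi/2-\omega$ with $0<\omega\le\pi/6$, it reads $2(\sqrt2-1)\sin\omega\ge\omega/\sqrt2$. This holds because $\sin\omega\ge3\omega/\pi$ and $6(\sqrt2-1)/\pi>0.79$. ∎

### C.3 Proof of Lemma 6

For a consecutive pair, put $\rho=[ij]/\langle ij\rangle$. Regard the chord length $d$ as a function of the angle $\theta$. It equals $\langle ij\rangle$ at
$$
\theta_0=\arccos(\rho/2)\ge\frac\pi2-\frac{\pi\rho}6\ge\frac\pi3,
$$
and the actual angle is at least $\theta_0$ by (3). Since $d\ge2\sqrt{\ell_i\ell_j}\sin(\theta/2)$, on $[\theta_0,\pi]$ we have
$$
d'(\theta)=\frac{\ell_i\ell_j\sin\theta}{d}\le\sqrt{\ell_i\ell_j}\cos(\theta/2)\le\frac{\sqrt3}2\ell_{\max}.
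$$
Therefore
$$
\sum\delta_{ij}\le\frac{\sqrt3}2\ell_{\max}\sum(\theta-\theta_0)\le\frac{\sqrt3}2\ell_{\max}\cdot\frac\pi6\Big(\sum\rho-3\Big).
$$
Going around the root,
$$
\sum(1-\rho)\ge\sum\frac{|\ell_i-\ell_j|}{\ell_{\max}}\ge2-\frac{2\ell_{\min}}{\ell_{\max}}.
$$
Thus $\sum\rho-3\le2\ell_{\min}/\ell_{\max}$, and the lemma follows. ∎

### C.4 Proof of Theorem 7 for Three Spokes

Let $m_i$ be the longest edge length in $T_i$, or zero if $T_i$ is a single vertex. Suppose that no regrouping is good.

**Case 1: $e^*$ is a spoke.** Label and scale so that $\ell_1\ge\ell_2=1\ge\ell_3=t$. Put $m=\max_i m_i$, so that $S(T)=\kappa\ell_1-\lambda\max(1,m)$.

For the regrouping $ij|h$, let $H$ be the tree containing the chord. Condition (1) is
$$
(1+\kappa)\delta_{ij}\le\kappa([ij]+\ell_h)+S(H)+S(T_h)-S(T).
$$
Lemma 10 gives $S(H)\ge\kappa(\langle ij\rangle+\delta_{ij})-\lambda m$ and $S(T_h)\ge\mu m_h$. Failure of (1) therefore implies
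$$
\delta_{ij}>\kappa(1+t)+\lambda(1-m)^++\mu m_h .
$$
Divide by $[ij]\le1$, apply (3), and add the three inequalities. Since $(1+t)(1+2/t)\ge6$ on $(0,1]$ and $\mu\ge3\lambda$, we get
$$
\varphi_{12}+\varphi_{13}+\varphi_{23}>6\kappa+3\lambda(1-m)^++\mu m\ge6\kappa+3\lambda=2.2 .
$$
On the other hand, $\sum_{i<j}|u_i-u_j|^2=9-|u_1+u_2+u_3|^2\le9$. By Cauchy–Schwarz, the same sum of three terms is at most $3\sqrt3-3<2.2$, a contradiction.

**Case 2: $e^*$ lies in a branch.** Label and scale so that $e^*$ lies in $T_1$ and $(\ell_1,\ell_2,\ell_3)=(x,y,1)$ with $y\ge1$. Put
$$
a=\min(x,y),\qquad b=\min(x,1),\qquad m=\max(m_2,m_3).
$$
Condition (2) fails for each of $1|23$, $12|3$ and $13|2$. By (3) and part 3 of Lemma 10, this gives, respectively,
$$
\begin{aligned}
\varphi_{23}&>\kappa(x+y+1)-\lambda m,\\
\alpha\varphi_{12}&>\kappa(1+1/a)+\mu m_3/a,\\
\alpha\varphi_{13}&>\kappa(1+y/b)+\mu m_2/b .
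\end{aligned}
$$
Since $\varphi_{13}\le1$ and $b\le1$, the last inequality yields $y<\alpha/\kappa-1<3$. Hence $a,b<3$. Also $1/a\ge1/x$ and $y/b\ge1/x$. It follows that
$$
\varphi_{23}+\frac{\varphi_{12}+\varphi_{13}}2>\kappa(x+2)+\frac\kappa\alpha\Big(1+\frac1x\Big)+\Big(\frac\mu{6\alpha}-\lambda\Big)m .
$$
Here $\kappa/\alpha=21/83>1/4$ and $\mu/(6\alpha)=19/498>\lambda$. The right side thus exceeds
$$
0.95+0.35x+\frac1{4x}\ge0.95+\sqrt{0.35}>1.54 .
$$

For the opposite bound, expanding $|\tfrac35u_1+u_2+u_3|^2\ge0$ gives
$$
|u_2-u_3|^2+\tfrac35\big(|u_1-u_2|^2+|u_1-u_3|^2\big)\le\big(\tfrac{13}5\big)^2 .
$$
By Cauchy–Schwarz,
$$
\varphi_{23}+\frac{\varphi_{12}+\varphi_{13}}2\le\frac{13}5\sqrt{\frac{11}6}-2<1.53, \tag{5}
$$
a contradiction. ∎

### C.5 Proof of Theorem 7 for Four Spokes

Label cyclically so that $e^*$ is $rv_1$ or lies in $T_1$, and reflect so that $\ell_2\ge\ell_4$. Scale as in Lemma 5. At most two spokes are longer than $1$, and at most one is shorter. Consequently $\ell_2\ge1$ and $[14],[34]\le1$. Put
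$$
s=\max(1,[12]),\qquad w=\max(1,[23]),\qquad D=(\ell_3-\ell_2)^+ .
$$
At least one of $s,w$ equals $1$, and Lemma 5 reads
$$
\frac{\delta_{12}}s+\frac{\delta_{23}}w+\delta_{34}+\delta_{14}\le2(\sqrt2-1)(1+t). \tag{6}
$$

**Three candidates.** Let $\eta=1+\kappa-\mu=31/30$ and $\gamma=1+\kappa-\mu/2=143/120$. Apply Lemma 4 and (4), bounding $S(H_2)$ below by $\mu$ times the average length of its chords. The regroupings $12|34$, $14|23$ and $1|234$ are good if, respectively,
$$
\begin{aligned}
\text{(A)}&\quad\alpha\delta_{12}+\eta\delta_{34}\le R_A:=\kappa([12]+[34])+\mu\langle34\rangle,\\
\text{(B)}&\quad\alpha\delta_{14}+\eta\delta_{23}\le R_B:=\kappa([14]+[23])+\mu\langle23\rangle,\\
\text{(C)}&\quad\gamma(\delta_{23}+\delta_{34})\le R_C,
\end{aligned}
$$
where
$$
R_C=\kappa\big(\ell_1+\min(\ell_2,\ell_3,\ell_4)\big)+\tfrac\mu2\big(\langle23\rangle+\langle34\rangle\big)-(1+\kappa)D .
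$$
We use (C) only when $e^*$ lies in $T_1$. When $e^*=rv_1$, the coefficient $\alpha$ in (A) and (B) may be replaced by $1$.

Put $R=\kappa(1+t)+\mu$. Our normalization gives
$$
[12]+[34]=s+t,\qquad [14]+[23]=w+t,\qquad \ell_1+\min(\ell_2,\ell_3,\ell_4)\ge s+t,
$$
as well as $\langle23\rangle\ge sw+D$ and $\langle34\rangle\ge w+D$. Hence
$$
\begin{aligned}
R_A&\ge R+\kappa(s-1)+\mu(w-1+D),\\
R_B&\ge R+\kappa(w-1)+\mu(sw-1+D),\\
R_C&\ge R+\kappa(s-1)+\tfrac\mu2(sw+w-2)-\eta D .
\end{aligned} \tag{7}
$$
We also use $R-\kappa\le2/3$ and the AM–GM bound
$$
b(z-1)-a(1-1/z)\ge-(\sqrt a-\sqrt b)^2\qquad(a,b,z>0). \tag{8}
$$

**Case 1: $e^*=rv_1$.** Here $\ell_1$ is the largest spoke length, so $w=1$. Add (A) and (B), with $\alpha$ replaced by $1$, using weights $1/s$ and $1$. By (6), the left side is at most
$$
2\eta(\sqrt2-1)(1+t)<0.86(1+t).
$$
By (7) and (8), the right side is at least
$$
2R-\big(\sqrt{2/3}-\sqrt\mu\big)^2>0.7(1+t)+0.56\ge0.98(1+t).
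$$
So one of the two conditions holds.

**Case 2: $e^*$ lies in $T_1$.** Let $q=0.29$, and add (A), (B), (C) with weights $1/s$, $1/w$, $q/w$. Since $\eta+q\gamma<\alpha$, inequality (6) bounds the left side by
$$
2\alpha(\sqrt2-1)(1+t)<1.146(1+t).
$$
On the right side we apply (7). The total coefficient of $D$ is positive because $\mu>q\eta$, so we discard those terms.

If $w=1$, we use $\mu+q(\kappa+\mu/2)>0.46$. By (8), the right side is at least
$$
2.29R-\tfrac23(1-1/s)+0.46(s-1)>2.29R-0.02 .
$$
If $s=1$, the right side is at least
$$
2.29R-\big(\kappa t+q\kappa(1+t)\big)(1-1/w)+\mu(w-1).
$$
Since $\kappa t+q\kappa(1+t)\le0.553$, inequality (8) bounds this below by
$$
2.29R-\big(\sqrt{0.553}-\sqrt\mu\big)^2>2.29R-0.033 .
$$

In both situations the right side exceeds $0.8015(1+t)+0.692$. This is larger than $1.146(1+t)$, because $0.3445(1+t)\le0.689$. So one of (A), (B), (C) holds. ∎

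### C.6 Proof of Theorem 7 for Five Spokes

Label cyclically so that $rv_5$ is a longest spoke, choosing $e^*$ if it is a spoke. Reflect so that $\ell_3\ge\ell_2$. Consider the regroupings
$$
512|34,\qquad 123|45,\qquad 234|51 .
$$
None keeps $e^*$ as a spoke, and each separates $v_3$ from $v_5$. Both sides therefore contain a chord of length at least $\ell_3$. By Lemmas 4 and 10, it suffices that one of them satisfies
$$
\alpha(\Delta_1+\Delta_2)\le2\kappa\ell_{\min}+\mu\ell_3=\tfrac{61}{60}\ell_{\min}+\tfrac{19}{60}(\ell_3-\ell_{\min}). \tag{9}
$$

The positive-part term in (4) vanishes for the first two regroupings, since $\ell_1\le\ell_5$ and $\ell_2\le\ell_3$. For the third it is at most $\ell_3-\ell_{\min}$.

Average the three with weights $\frac25,\frac25,\frac15$. The chords $12,23,34,45,51$ receive weights $\frac45,\frac35,\frac35,\frac25,\frac35$. By Lemma 6, the average of the left side of (9) is at most
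$$
\alpha\Big(\tfrac45\cdot0.907\,\ell_{\min}+\tfrac15(\ell_3-\ell_{\min})\Big)\le1.004\,\ell_{\min}+0.277(\ell_3-\ell_{\min}).
$$
This is less than the right side of (9), so one of the three is good. ∎

### C.7 Proof of Theorem 8

We use induction on $|X|$, the case $|X|=1$ being trivial. All MSTs have the same value of $W$, so by Monma & Suri (1992) we may take $T$ of maximum degree at most five.

Suppose first that $k\le2$. If $e^*$ is a spoke, then $S(T)\le\kappa\sum_i\ell_i$. If $e^*$ lies in $T_i$, then $S(T)\le S(T_i)$. In either case,
$$
\sum_i\big(\ell_i+W(T_i)\big)\le W(T).
$$
Apply the induction hypothesis to the vertex set of each branch, rooted at $v_i$, and add the spokes.

If $k\ge3$, take a good regrouping from Theorem 7. Apply the induction hypothesis to the vertex set of each $H_j$, rooted at the end of its kept spoke. By part 2 of Lemma 10, the resulting tree has length at most $W(H_j)$. After adding the two kept spokes, the total length is at most $W(T)$ by (1).

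In both cases $r$ has degree at most two, and each recursive root gains exactly one edge. All degrees are therefore at most three. Since $S(T)\ge0$, we have $W(T)\le\frac{27}{20}L(T)$.

Each recursive call removes its root, computes one MST, and tests (1) for a bounded number of regroupings. There are $|X|$ calls. ∎

### C.8 Proof of Theorem 9

Take
$$
O=(0,0),\quad A=(-803,595),\quad P=(671,741),\quad Q=(-562,1565),\quad Z=(-1792,741),
$$
together with the reflections $A',P',Q',Z'$ in the horizontal axis. The squared lengths of $OA$, $OP$, $AQ$, $AZ$ are
$$
998834,\qquad 999322,\qquad 998981,\qquad 999437 .
$$
These edges and their reflections form a spanning tree with all edges shorter than $1000$. The same bound therefore holds for an MST.

We check that each of the six leaves of this tree is farther than $1480$ from every point other than its neighbor. By symmetry it suffices to consider $P,Q,Z$. We have $1480^2=2190400$, whereas
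$$
|PA|^2=2193992,\quad |PQ|^2=2199265,\quad |QZ|^2=2191876,\quad |ZA'|^2=2763017 .
$$
Also $|PA'|>|PA|$. Every remaining relevant pair differs by at least $1482$ in one coordinate.

A spanning tree with all edges of length at most $1480$ must consequently attach two leaves to each of $O,A,A'$. It must also connect these three points by a path, whose middle vertex then has degree four. Every degree-three tree therefore has an edge longer than $1480$, and $\beta_3>1.48$. ∎
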